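\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbC{\mathbb C}
\newcommand\bbN{\mathbb N}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cS{\mathcal S}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\fc{\Psi^{-\infty}_{\Phi}}
\newcommand\Gc{G^{-\infty}_{\Phi}}
\newcommand\K{K^{0}_{c}}
\newcommand\hN{\widehat N}
\newcommand\Lo{\Lambda^{\mathrm{odd}}}
\newcommand\Le{\Lambda^{\mathrm{even}}}
\newcommand\pa{\partial}
\newcommand\Id{\operatorname{Id}}
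\newcommand\GL{\operatorname{GL}}
\newcommand\End{\operatorname{End}}
\newcommand\ind{\operatorname{ind}}

\begin{document}

\title[Bott Periodicity for Fibred Cusp Operators]
{A Short Proof of Bott Periodicity for Fibred Cusp Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a manifold $X$ with boundary fibration $\Phi:\pa X\to Y$, Rochon expressed
the homotopy groups of the invertible fibred cusp operators
$\Id+A$, with $A$ of order $-\infty$, through the $K$-theory of $T^{*}Y$.
We give a short proof of his theorem which uses no index theorem. The main
step is to write down one operator of index one, a quotient of two Witten
deformations of $d+d^{*}$ on $\bbR^{n}$, which can be placed in a
coordinate patch at the boundary.
\end{abstract}
\maketitle

\section*{Introduction}

On a closed manifold of positive dimension, the invertible operators which
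differ from the identity by a smoothing operator form a classifying space for
odd $K$-theory, so their homotopy groups are given by Bott's theorem
\cite{Bott}. Now let $X$ be a compact connected manifold whose non-empty
boundary carries a fibration $\Phi:\pa X\to Y$ with typical fibre $Z$, and let
$E\to X$ be a complex vector bundle of positive rank. In the fibred cusp
calculus of Mazzeo and Melrose \cite{MM}, operators of order $-\infty$ need not
be compact, and the group
\[
 \Gc(X;E)=\{\Id+A\;|\;A\in\fc(X;E),\ \Id+A\text{ is invertible}\},
\]
with the $\CI$-topology on Schwartz kernels, remembers the base $Y$. Rochon
\cite{Rochon} proved that, if $\dim Z>0$, then for every $k\in\bbN_{0}$,
\[
 \pi_{2k+1}(\Gc(X;E))\cong\widetilde K^{-1}(Y^{T^{*}Y}),\qquad
 \pi_{2k}(\Gc(X;E))\cong\ker\left[\ind_{t}:\K(T^{*}Y)\to\bbZ\right].
\]
Here $Y^{T^{*}Y}$ is the Thom space of $T^{*}Y$ and $\ind_{t}$ is the
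topological index of \cite{AS}. \textbf{This paper gives a short proof of that
result, which is restated as theorem~\ref{main} below.}

The case where $Y$ is a point is due to Melrose and Rochon \cite{MR1}. They
used the long exact homotopy sequence of the normal operator, a method recently
applied to end-periodic operators by Taylor \cite{Taylor}. For general $Y$, the
difficulty is to show that the boundary homomorphisms of this sequence are
surjective. In \cite{Rochon}, this is deduced from an index formula, proved by
using regularized traces and spectral sections to reduce to scattering
operators and then to the Atiyah--Singer theorem. The boundary homomorphism is
then identified with a families index, and a stabilization is removed by a
further argument. A families version of the index formula, again obtained from
the scattering case, is in \cite{MR2}.

We keep the long exact sequence, and also the final algebraic step of
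\cite{Rochon}, but replace all of this index theory by one formula. Let
$n=\dim Y+1$, and let $D_{f}=e^{-f}de^{f}+e^{f}d^{*}e^{-f}$ be Witten's
deformation \cite{Witten} of $d+d^{*}$ on $\bbR^{n}$. Consider, on forms of odd
degree,
\[
 T=D_{f}D_{g}^{-1},\qquad f(w)=\sqrt{1+|w|^{2}},\quad g(w)=w_{1}.
\]
Convexity of $f$ shows that $T$ is surjective with a one-dimensional kernel.
Since $df-dg$ vanishes at one point of the sphere at infinity, $T-\Id$ lives on
the complement of that point in the radial compactification of $\bbR^{n}$. This
complement is a half-space, so it fits into a coordinate patch at the boundary.
A $2\times2$ rotation built from $T$ then shows that spheres of invertible
compact perturbations of the identity contract in the larger group, in all
dimensions at once.

Several ingredients are borrowed. With a quadratic weight, $D_{f}$ gives the
familiar operator of index one on $\bbR^{n}$ (cf.\ \cite[\S19.2]{Hormander}).
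The use of convexity to exclude zero modes of positive degree is as in
\cite{HS}. The rotation is the usual homotopy between equivalent projections,
and the use of a proper isometry to kill a rank one projection is familiar from
the Toeplitz algebra proof of Bott periodicity \cite{Cuntz}. Norm closures of
calculi of this type are studied in \cite{LN,DLR}. What appears to be new is
the localized operator $T$ and its use here. We rely on the basic properties of
the calculus, on Bott periodicity, and on general results of Palais,
Dixmier--Douady and Bartle--Graves, stated where they are used. The index
formula of \cite{Rochon} is a separate theorem, which we neither use nor
reprove.

In section~\ref{closure}, we recall what is needed about fibred cusp operators
and pass to their norm closure. The operator $T$ is studied and transplanted to
$X$ in section~\ref{one}. The homotopy groups are computed in
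section~\ref{homotopy}.

\section{Fibred Cusp Operators and their Norm Closure}\label{closure}

Throughout, $\dim Z>0$ and $n=\dim Y+1$. Fix the boundary defining function $x$
of the fibred cusp structure and a Hermitian metric on $E$. Let $\mu$ be
$x^{-n-1}$ times a smooth positive density on $X$, and let $\cH=L^{2}(X;E)$ be
defined using $\mu$.

The \textbf{double space} $X^{2}_{\Phi}$ is obtained from $X^{2}$ by blowing up
$(\pa X)^{2}$, and then the submanifold of the new face on which $x/x'=1$ and
the two points have the same image in $Y$. The second blow-up creates the
\textbf{front face}. The Fr\'echet space $\fc(X;E)$ consists of the operators
whose kernels, relative to $\mu$ in the right variable, are smooth on
$X^{2}_{\Phi}$ and vanish to infinite order at all other boundary
hypersurfaces. As in \cite{Rochon}, the same definition is used when $\pa X$ is
disconnected.

Restricting the kernel of $A$ to the front face and taking the Fourier
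transform gives the \textbf{indicial family} $\hN(A)$. It is parametrized by
the vector bundle
\[
 V={}^{\Phi}N^{*}Y\cong T^{*}Y\times\bbR,
\]
and for $\xi\in V_{y}$, $\hN(A)(\xi)$ is a smoothing operator on
$\cH_{y}=L^{2}(\Phi^{-1}(y);E)$, defined using the fibre density induced by
$\mu$. We take the following facts from \cite{MM}; see propositions 8 and 9
there for the last one.

\begin{proposition}[Mazzeo--Melrose]\label{calculus}\leavevmode
\begin{enumerate}
\item[(i)] $\fc(X;E)$ is a $*$-algebra of bounded operators on $\cH$, and an
ideal in $\Psi^{0}_{\Phi}(X;E)$.
\item[(ii)] $\hN$ is a $*$-homomorphism onto the algebra of smooth families of
smoothing operators which decay rapidly, with all derivatives, at infinity
in $V$.
\item[(iii)] For $A\in\fc(X;E)$, the operator $\Id+A$ is Fredholm on $\cH$ if
and only if $\Id+\hN(A)(\xi)$ is invertible for all $\xi\in V$. It then has a
two-sided parametrix in $\Psi^{0}_{\Phi}(X;E)$ with \textbf{residual} errors,
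meaning that their kernels are smooth on $X^{2}$ and vanish to infinite order at
its boundary.
\end{enumerate}
\end{proposition}

In the definition of $\Gc(X;E)$, it makes no difference whether invertibility
is meant on $\cH$ or in the calculus. Indeed, if $P=\Id+A$ is invertible on
$\cH$ and $PQ=\Id-R$, $QP=\Id-R'$ as in (iii), then
$P^{-1}=Q+QR+R'P^{-1}R$. The last term is residual, so
$P^{-1}\in\Psi^{0}_{\Phi}(X;E)$ and $P^{-1}-\Id=-AP^{-1}\in\fc(X;E)$.

\begin{definition}
Let $\cA$ be the \textbf{norm closure} of $\fc(X;E)$ in the bounded operators on
$\cH$. Let $\cB$ be the $C^{*}$-algebra of continuous families of compact
operators on the $\cH_{y}$, parametrized by $V$ and vanishing at infinity. For
any $C^{*}$-algebra $\cC$, let $G(\cC)$ be the group of invertible elements
$\Id+c$, $c\in\cC$, of its unitization, with the norm topology.
\end{definition}

Since $\cA$ contains all smooth kernels with compact support in the interior,
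it contains the algebra $\cK$ of compact operators on $\cH$.

\begin{lemma}\label{dense}
The inclusion $\Gc(X;E)\to G(\cA)$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
If $j$ is a continuous linear map of locally convex spaces with dense range and
$O$ is open in the target, then $j:j^{-1}(O)\to O$ is a weak homotopy
equivalence. This is a theorem of Palais \cite{Palais2}; see also
\cite[theorem 14.1.21]{GN}. Apply it to the inclusion $\fc(X;E)\to\cA$, which is
continuous by the closed graph theorem, and to $O=G(\cA)-\Id$.
\end{proof}

\begin{lemma}\label{extension}
The indicial family extends by continuity to give an exact sequence
\[
 0\longrightarrow\cK\longrightarrow\cA\overset{\hN}{\longrightarrow}\cB
 \longrightarrow0.
\]
Moreover, $\cB\cong\cC_{0}(V;\cK)$.
\end{lemma}
\begin{proof}
Let $A\in\fc(X;E)$. By proposition~\ref{calculus} applied to
$-\lambda^{-1}A^{*}A$, a number $\lambda>0$ is in the essential spectrum of
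$A^{*}A$ exactly when it is an eigenvalue of $\hN(A)(\xi)^{*}\hN(A)(\xi)$ for
some $\xi$. Taking the supremum of these $\lambda$ shows that the norm of $A$ in
$\cA/\cK$ is $\sup_{\xi}\|\hN(A)(\xi)\|$. Thus $\hN$ induces an isometric
$*$-isomorphism between dense subalgebras of $\cA/\cK$ and $\cB$, and it extends
to the completions.

The spaces $\cH_{y}$ form a locally trivial Hilbert bundle over $Y$, with
strongly continuous unitary transition functions. Its fibres are separable, and
infinite dimensional because $\dim Z>0$. Every such bundle over a paracompact
space is trivial \cite{DD}. Since conjugation by a strongly continuous family of
unitaries preserves norm continuity of families of compact operators, a
trivialization identifies $\cB$ with $\cC_{0}(V;\cK)$.
\end{proof}

\section{An Operator of Index One}\label{one}

\subsection{The Euclidean model}

Let $\varepsilon_{j}$ be exterior multiplication by $dw_{j}$ on
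$\Lambda=\Lambda^{*}\bbC^{n}$, and let $\iota_{j}$ be its adjoint, so that
$\varepsilon_{i}\iota_{j}+\iota_{j}\varepsilon_{i}=\delta_{ij}$. For a smooth
real function $f$ on $\bbR^{n}$ with bounded first and second derivatives
$f_{j}$, $f_{ij}$, put
\[
 a_{j}=\pa_{j}+f_{j},\qquad
 D_{f}=\sum_{j}(\varepsilon_{j}a_{j}+\iota_{j}a_{j}^{*})
      =d+d^{*}+\sum_{j}f_{j}(\varepsilon_{j}+\iota_{j}).
\]
This operator exchanges even and odd forms, and it is self-adjoint on
$L^{2}(\bbR^{n};\Lambda)$ with domain the Sobolev space $H^{1}$. From
$[a_{i},a_{j}]=0$ and $[a_{i},a_{j}^{*}]=2f_{ij}$, we get
\begin{equation}\label{square}
 D_{f}^{2}=\sum_{j}a_{j}^{*}a_{j}+2\sum_{i,j}f_{ij}\varepsilon_{i}\iota_{j},
 \qquad
 \sum_{j}a_{j}^{*}a_{j}=\Delta+|df|^{2}-\sum_{j}f_{jj},
\end{equation}
where $\Delta=-\sum_{j}\pa_{j}^{2}$.

From now on, $f(w)=\langle w\rangle=(1+|w|^{2})^{1/2}$ and $g(w)=w_{1}$. By
\eqref{square}, $D_{g}^{2}=\Delta+1$. Hence $D_{g}:H^{1}\to L^{2}$ is an
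isomorphism, and $D_{g}^{-1}=D_{g}(\Delta+1)^{-1}$ is a matrix of Fourier
multipliers $\psi(-i\nabla)$ with $\psi\in\cC_{0}(\bbR^{n})$.

\begin{lemma}\label{model}
The bounded operator $T=D_{f}D_{g}^{-1}$ on $L=L^{2}(\bbR^{n};\Lo)$ is
surjective and has a one-dimensional kernel.
\end{lemma}
\begin{proof}
As $|w|\to\infty$, we have $|df|\to1$ and $f_{ij}\to0$. By \eqref{square} and
Rellich's lemma, $D_{f}^{2}:H^{2}\to L^{2}$ is a compact perturbation of
$\Delta+1$, hence Fredholm. The range of $D_{f}$ therefore contains a closed
subspace of finite codimension. So it is closed, and it equals
$(\ker D_{f})^{\perp}$. For $u\in H^{1}$, \eqref{square} gives
\[
 \|D_{f}u\|^{2}=\sum_{j}\|a_{j}u\|^{2}
   +2\int\sum_{i,j}f_{ij}\langle\iota_{j}u,\iota_{i}u\rangle\,dw.
\]
The Hessian $f_{ij}=\langle w\rangle^{-3}(\langle
w\rangle^{2}\delta_{ij}-w_{i}w_{j})$ is positive definite everywhere. Thus
$D_{f}u=0$ if and only if $\iota_{j}u=0$ and $a_{j}u=0$ for all $j$, that is,
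if and only if $u$ is a multiple of the $0$-form $e^{-f}$. It follows that
$D_{f}:H^{1}(\bbR^{n};\Le)\to L$ is surjective with a one-dimensional kernel,
while $D_{g}^{-1}$ maps $L$ isomorphically onto $H^{1}(\bbR^{n};\Le)$.
\end{proof}

Compactify $\bbR^{n}$ radially to a closed hemisphere by
$w\mapsto(w,1)/\langle w\rangle$. Let $\Omega$ be this hemisphere with the
boundary point $(1,0,\ldots,0)$ removed.

\begin{definition}
Let $\cS$ be the $C^{*}$-algebra of operators on $L^{2}(\bbR^{n})$ generated by
the products $\phi(w)\psi(-i\nabla)$ with $\phi\in\cC_{0}(\Omega)$ and
$\psi\in\cC_{0}(\bbR^{n})$. Let $\cM=\cS\otimes\End(\Lo)$, acting on $L$.
\end{definition}

The functions $w_{j}/\langle w\rangle-\delta_{1j}$ are continuous on the
hemisphere and vanish at the removed point. Consequently,
\begin{equation}\label{localized}
 T-\Id=\sum_{j}\left(\frac{w_{j}}{\langle w\rangle}-\delta_{1j}\right)
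 (\varepsilon_{j}+\iota_{j})D_{g}^{-1}\in\cM.
\end{equation}

\subsection{Transplanting the model}

\begin{lemma}\label{transplant}
For every $m\in\bbN$, there is an isometric embedding
$L\otimes\bbC^{m}\subset\cH$ under which the operators in $M_{m}(\cM)$, extended
by zero on the orthogonal complement, belong to $\cA$.
\end{lemma}
\begin{proof}
Stereographic projection from the removed point shows that $\Omega$ is
diffeomorphic to a closed half-space. It is thus diffeomorphic to
$[0,\delta)\times U$, where $U\subset Y$ is an open coordinate ball over which
$\Phi$ is trivial. Using a collar with normal coordinate $x$, we regard
$\Omega\times Z$ as an open subset of $X$. On it, $x$ is a function on $\Omega$
and $\Phi$ is the projection $\pa\Omega\times Z\to\pa\Omega$. Since $\Omega$ is
contractible, $E$ is there the pull-back of a Hermitian bundle $E_{0}\to Z$.

Fix a smooth positive density $dz$ on $Z$. Lebesgue measure $dw$ is $x^{-n-1}$
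times a smooth positive density on $\Omega$, so $dw\,dz=h^{2}\mu$ with $h$
positive and smooth on $\Omega\times Z$, up to the boundary. Multiplication by
$h$ followed by extension by zero is an isometry
\[
 W:L^{2}(\bbR^{n})\otimes L^{2}(Z;E_{0})\longrightarrow\cH.
\]
Let $\phi\in\CI_{c}(\Omega)$, let $\psi(-i\nabla)$ be convolution with
$\chi\in\CI_{c}(\bbR^{n})$, and let $k$ be a smoothing operator on sections of
$E_{0}$. Relative to $\mu$, the kernel of
$W(\phi(w)\psi(-i\nabla)\otimes k)W^{*}$ is
\begin{equation}\label{kernel}
 h(w,z)\,\phi(w)\,\chi(w-w')\,k(z,z')\,h(w',z').
\end{equation}

We check that this belongs to $\fc(X;E)$. Translations fix the sphere at
infinity pointwise, so \eqref{kernel} has compact support in
$(\Omega\times Z)^{2}$. Over this set, $X^{2}_{\Phi}$ is the product of $Z^{2}$
with the double space of $\Omega$ for the identity fibration, and the latter
does not depend on the choice of defining function. Near a point at infinity,
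we can therefore rotate $\bbR^{n}=\bbR\times\bbR^{n-1}$ and use the projective
coordinates $\rho=1/w_{1}$, $y=w_{\perp}/w_{1}$. With $u=w'-w$, the coordinates
along the interior of the front face are
\[
 \frac{\rho-\rho'}{\rho^{2}}=\frac{u_{1}}{1+\rho u_{1}},\qquad
 \frac{y-y'}{\rho}=\frac{u_{1}y-u_{\perp}}{1+\rho u_{1}}.
\]
Hence $(\rho,y,u,z,z')$ are also smooth coordinates there. Since $u$ is bounded
on the support of \eqref{kernel}, this kernel is smooth on $X^{2}_{\Phi}$ and
vanishes near every boundary hypersurface other than the front face.

Such $\phi$, $\psi$ and $k$ are dense in $\cC_{0}(\Omega)$, $\cC_{0}(\bbR^{n})$
and the compact operators on $L^{2}(Z;E_{0})$ respectively. As $B\mapsto WBW^{*}$
is a $*$-homomorphism, it maps $\cS\otimes\cK(L^{2}(Z;E_{0}))$ into $\cA$.
Finally, $L^{2}(Z;E_{0})$ is infinite dimensional, so it contains an isometric
copy of $\Lo\otimes\bbC^{m}$.
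\end{proof}

\section{The Homotopy Groups of $\Gc$}\label{homotopy}

Recall that an orthonormal basis of $\cH$ gives a weak homotopy equivalence
$\GL(\infty,\bbC)\to G(\cK)$, see \cite{Palais1}. Thus $G(\cK)$ classifies odd
$K$-theory, and by Bott periodicity $\pi_{k}(G(\cK))$ is $\bbZ$ for $k$ odd and
trivial for $k$ even.

\begin{proposition}\label{vanishing}
The inclusion $G(\cK)\to G(\cA)$ induces zero on all homotopy groups.
\end{proposition}
\begin{proof}
By \eqref{localized} and lemma~\ref{model}, the operator
$v=T^{*}(TT^{*})^{-1/2}$ belongs to $\Id+\cM$ and satisfies
\[
 v^{*}v=\Id,\qquad vv^{*}=\Id-p,
\]
where $p$ is the rank one projection onto $\ker T$. For $t\in[0,\pi/2]$, write
$c=\cos t$, $s=\sin t$, and consider the projections on $L\oplus L$
\[
 P_{t}=\begin{pmatrix}c^{2}&cs\,v^{*}\\ cs\,v&s^{2}vv^{*}\end{pmatrix},\qquad
 Q_{t}=\begin{pmatrix}c^{2}&cs\\ cs&s^{2}\end{pmatrix}.
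\]
Their difference lies in $M_{2}(\cM)$. For $\gamma\in\GL(m,\bbC)$ and a
projection $P$, let $\gamma^{P}$ be the invertible operator
$P\otimes\gamma+(\Id-P)\otimes1$ on $(L\oplus L)\otimes\bbC^{m}$. Then
\[
 \Gamma_{t}(\gamma)=\gamma^{Q_{t}}(\gamma^{P_{t}})^{-1}
 =\Id+\big((Q_{t}-P_{t})\otimes(\gamma-1)\big)(\gamma^{P_{t}})^{-1}
\]
belongs to $G(M_{2m}(\cM))$, which is contained in $G(\cA)$ by
lemma~\ref{transplant}. It is continuous in $(t,\gamma)$, and
\[
 \Gamma_{t}(1)=\Id,\qquad \Gamma_{0}(\gamma)=\Id,\qquad
 \Gamma_{\pi/2}(\gamma)=\gamma^{0\oplus p}.
\]
So $\Gamma_{t}$ is a based null-homotopy of the inclusion $\GL(F)\to G(\cA)$,
where $F\subset\cH$ is the $m$-dimensional range of $(0\oplus p)\otimes1$ and
$\GL(F)$ acts as the identity on $F^{\perp}$.

Every class in $\pi_{k}(G(\cK))$ is represented by a map into $\GL(F')$ for some
subspace $F'\subset\cH$ of finite dimension $m$. Conjugating by a path of
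unitaries in $\Id+\cK$ which starts at $\Id$ and carries $F'$ to $F$, we may take
$F'=F$. The class is therefore trivial in $\pi_{k}(G(\cA))$.
\end{proof}

\begin{theorem}[Rochon]\label{main}
If $\dim Z>0$, then for all $k\in\bbN_{0}$,
\[
\begin{aligned}
 \pi_{2k+1}(\Gc(X;E))&\cong\widetilde K^{-1}(Y^{T^{*}Y}),\\
 \pi_{2k}(\Gc(X;E))&\cong\ker\left[\ind_{t}:\K(T^{*}Y)\to\bbZ\right].
\end{aligned}
\]
\end{theorem}
\begin{proof}
By lemma~\ref{dense}, we can work with $G(\cA)$. A bounded linear surjection of
Banach spaces has a continuous right inverse preserving $0$, see \cite{BG}.
Hence, by lemma~\ref{extension}, the homomorphism $G(\cA)\to G(\cB)$ has a local
section at the identity. It is thus a principal $G(\cK)$-bundle over its image,
which is an open subgroup of $G(\cB)$. By proposition~\ref{vanishing}, the long
exact homotopy sequence breaks into short exact sequences
\begin{equation}\label{ses}
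 0\to\pi_{j}(G(\cA))\to\pi_{j}(G(\cB))\to\pi_{j-1}(G(\cK))\to0,\qquad j\ge1.
\end{equation}
In degree zero, there is the exact sequence
\begin{equation}\label{ses0}
 0\to\pi_{0}(G(\cA))\to\pi_{0}(G(\cB))\overset{\ind}{\longrightarrow}\bbZ\to0,
\end{equation}
where $\ind$ is the Fredholm index of a lift to $\Id+\cA$. It is exact on the
left because $G(\cK)$ is connected. It is exact in the middle because a Fredholm
operator has an invertible compact perturbation exactly when its index vanishes.
It is exact on the right because $T$, extended by the identity on
$L^{\perp}\subset\cH$, is an element of $\Id+\cA$ of index one.

By lemma~\ref{extension}, $G(\cB)$ is the space of based maps to $G(\cK)$ from
the one-point compactification $\bbS^{1}\wedge Y^{T^{*}Y}$ of $V$. Therefore
\[
 \pi_{j}(G(\cB))\cong\widetilde K^{-1}(\bbS^{j+1}\wedge Y^{T^{*}Y})\cong
 \begin{cases}
  \widetilde K^{-1}(Y^{T^{*}Y}),& j\text{ odd},\\
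  \K(T^{*}Y),& j\text{ even}.
 \end{cases}
\]
For $j$ odd, $\pi_{j-1}(G(\cK))$ is trivial, and \eqref{ses} gives the result.

For $j$ even, \eqref{ses} and \eqref{ses0} exhibit $\pi_{j}(G(\cA))$ as the
kernel of a surjection $\K(T^{*}Y)\to\bbZ$. The map $\ind_{t}$ is also
surjective: if $i$ is the inclusion of a point in $Y$, then
$\ind_{t}(i_{!}1)=1$ by the construction of $\ind_{t}$ in \cite[\S3]{AS}. Both
surjections split, so
\[
 \pi_{j}(G(\cA))\oplus\bbZ\cong\K(T^{*}Y)\cong\ker(\ind_{t})\oplus\bbZ.
\]
These abelian groups are finitely generated, since $Y^{T^{*}Y}$ is a finite
complex. Hence $\pi_{j}(G(\cA))$ and $\ker(\ind_{t})$ have the same rank and
isomorphic torsion subgroups, so they are isomorphic.
\end{proof}

\begin{remark}
Every map above is induced by the indicial family, except for the final
comparison of two kernels. That comparison is made in the same way in
\cite[\S7]{Rochon} for positive even degrees. In degree zero, the index formula
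of \cite[\S6]{Rochon} shows in addition that the two kernels are the same
subgroup of $\K(T^{*}Y)$, which theorem~\ref{main} does not require.
\end{remark}

\begin{remark}
When $Y$ is a point, $Y^{T^{*}Y}=\bbS^{0}$ and $\ind_{t}$ is an isomorphism, so
all the groups in theorem~\ref{main} vanish, as in \cite{MR1}. An open subset of
a Fr\'echet space has the homotopy type of a CW-complex \cite{Palais2}, so
$\Gc(X;E)$ is then contractible, as in \cite[\S8]{Rochon}.
\end{remark}

\end{document}
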